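\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,bbm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\one{\mathbbm{1}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\bk{\mathbf{k}}
\newcommand\bmm{\mathbf{m}}
\newcommand\cC{\mathcal{C}}
\newcommand\sE{\mathsf{E}}
\newcommand\Heis{\mathcal{H}\mathit{eis}}
\newcommand\Peis{\Heis_{\up\dn}}
\newcommand\Par{\mathcal{P}\mathit{ar}}
\newcommand\Rep{\mathrm{\underline{Re}p}}
\newcommand\KDelt{\Delta_{\mathrm{Kr}}}
\newcommand\pict[1]{\begin{tikzpicture}[baseline={([yshift=-0.5ex]current bounding box.center)}]#1\end{tikzpicture}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
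\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}

\begin{document}

\title[Deligne's category and the Heisenberg category]{A short proof that Deligne's category $\Rep(S_t)$ embeds in the Heisenberg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Nyobe Likeng and Savage that the partition category embeds in Khovanov's Heisenberg category, over any commutative ring and for any value of the parameter.  We attach matrix entries to the morphisms of both categories and show that they multiply by the same rule.  No presentation of the partition category and no basis theorem for the Heisenberg category is needed.  The method also gives a closed formula for the image of every partition diagram, and it recovers the description of the induced map on Grothendieck rings.
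\end{abstract}

\subjclass[2020]{Primary 18M05; Secondary 18M30, 20C30}
\keywords{Partition category, Deligne category, Heisenberg category, partial trace, species}

\maketitle

\section{Introduction}

In \cite{Del07}, Deligne made sense of representations of the symmetric group $S_t$ for an arbitrary scalar $t$.  His category $\Rep(S_t)$ arises by adjoining direct sums and summands to the \emph{partition category} $\Par(t)$, whose diagrams describe maps between tensor powers of the permutation representation.  In \cite{Kho14}, Khovanov encoded induction and restriction between symmetric groups in a second diagrammatic category, the \emph{Heisenberg category} $\Heis$, which has generating objects $\up$ and $\dn$.

Restricting and then inducing is the same as tensoring with the permutation representation.  In \cite{NS21a}, Nyobe Likeng and Savage lifted this fact to a faithful strict linear monoidal functor
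\[
  \Psi \colon \Par \to \Heis, \qquad k \mapsto (\up\dn)^k,
\]
where $\Par$ is the partition category with generic parameter.  They showed that the functor stays faithful when the parameter is specialized, and that it respects the actions on modules for symmetric groups.  The embedding has since been extended to wreath products \cite{NS21b}, and it underlies the affine partition category studied in \cite{BV22,CD21}.

The known proof has two halves.  For existence, one checks the relations in a presentation of $\Par$, which comes from the presentation of the two-dimensional cobordism category \cite[Th.~2.1]{Com16}.  The braid relation, for example, turns into a comparison of two five-term sums of six-strand diagrams.  Faithfulness is deduced in characteristic zero from Schur--Weyl duality for partition diagrams.  Over a general ring it is deduced, in an appendix written with Ryba, from Khovanov's basis theorem \cite[Prop.~5]{Kho14} and a triangularity argument.  The paper \cite{NS21b} also takes the latter route.

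Our main result (Theorems~\ref{exist}, \ref{faithful} and~\ref{action}) is a proof of the whole embedding theorem that needs neither the presentation, nor the duality, nor the basis theorem.  It starts from the observation that the permutation representation has $r$ fixed basis vectors once it has been restricted $r$ times.  These vectors and their duals are given by diagrams
\[
  p_i \colon \dn^r \to \dn^r \up\dn, \qquad q_i \colon \dn^r \up\dn \to \dn^r, \qquad 1 \le i \le r,
\]
which we use to define \emph{matrix entries} of any morphism $(\up\dn)^k \to (\up\dn)^\ell$.  One identity for partial traces (Lemma~\ref{slide}) implies that a morphism is determined by its entries, and that entries multiply just as they do for partition diagrams.  So $\Psi(D)$ can be defined as the morphism with the same entries as $D$, and there are no relations to check.  Faithfulness then says only that the identity of $\dn^r$ is not killed by a nonzero scalar, which we prove by counting.  Apart from the definitions, the one result we quote for all this is the existence of Khovanov's action on modules for symmetric groups.

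The construction gives a closed formula \eqref{formula} for $\Psi$.  From it we also recover the second theorem of \cite{NS21a} (Theorem~\ref{groth}): the induced map on Grothendieck rings is injective, with image that of the Kronecker coproduct.

The theorems themselves, and the formulas for $\Psi$ on generators, are due to \cite{NS21a}.  Several of our tools are also borrowed.  The matrix description of $\Par$ is a form of the orbit basis (see \cite{BH19}), and it is close to Deligne's original construction and to the matrix calculus of Harman and Snowden \cite{HS22}.  Lemma~\ref{slide} is a variant of Khovanov's bubble moves, and Proposition~\ref{resolution} refines the decomposition of $(\up\dn)^k$ in \cite[\S6]{NS21a}.  We write Khovanov's action in terms of Joyal's species \cite{Joy81}, much as Morton and Vicary do \cite{MV12}.  The counting in Lemma~\ref{character} is of the kind introduced by Farahat and Higman \cite{FH59}, and interpolation from the symmetric groups is already used in characteristic zero in \cite{NS21a,BV22}.  What we add is the calculus of entries inside $\Heis$, and its use to obtain existence and faithfulness together.

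Sections~\ref{sec:partition} and~\ref{sec:Heis} introduce the two categories and prove the facts we need about each.  The functor is constructed in Section~\ref{sec:functor}.  Section~\ref{sec:faithful} completes the proof of the embedding theorem, and Section~\ref{sec:Groth} treats Grothendieck rings.

\subsection*{Notation}

The ground ring $\kk$ is any commutative ring, except in Section~\ref{sec:Groth}, and $T$ is an indeterminate.  We put $[r] = \{1,\dotsc,r\}$ and $(T)_a = T(T-1) \dotsm (T-a+1)$.  The concatenation of tuples $\bi$ and $\bj$ is written $\bi\bj$.  The additive Karoubi envelope is denoted $\Kar$.

\section{The partition category and Deligne's category $\Rep(S_t)$\label{sec:partition}}

A \emph{partition diagram} $D \colon k \to \ell$ is a partition into \emph{blocks} of a set consisting of $k$ bottom vertices and $\ell$ top vertices.  The category $\Par$ has objects $k \in \N$, and $\Hom_\Par(k,\ell)$ is the free $\kk[T]$-module on these diagrams.  The tensor product places diagrams side by side.  To compose, stack $D'$ on $D$ and set $D' \circ D = T^\alpha\, D' \star D$.  Here $D' \star D$ is the partition induced on the two outer rows, and $\alpha$ counts the components contained in the middle row.  For $t \in \kk$, setting $T=t$ gives $\Par(t)$, and $\Rep(S_t) = \Kar(\Par(t))$.  We write $\Rep(S_T) = \Kar(\Par)$.

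Let $s \colon 2 \to 2$ be the transposition, and let
\[
  \mu \colon 2 \to 1, \qquad \delta \colon 1 \to 2, \qquad \eta \colon 0 \to 1, \qquad \varepsilon \colon 1 \to 0
\]
be the diagrams with one block.  These five morphisms generate $\Par$ as a $\kk[T]$-linear monoidal category.  Indeed, $\mu,\delta,\eta,\varepsilon$ produce all one-block diagrams, and any diagram is a tensor product of one-block diagrams with its two rows permuted.

Given $D \colon k \to \ell$ and tuples $\bi \in [r]^k$, $\bj \in [r]^\ell$, colour the bottom row by $\bi$ and the top row by $\bj$, from left to right.  Put $D_{\bj,\bi} = 1$ if each block has a single colour, and $D_{\bj,\bi} = 0$ otherwise.  Extending linearly, we obtain the \emph{entries} $f_{\bj,\bi} \in \kk[T]$ of any $f \colon k \to \ell$.  They do not depend on $r$.  For $n \in \N$, the standard functor $\Phi_n$ from $\Par(n)$ to $S_n$-modules sends $k$ to $(\kk^n)^{\otimes k}$, and it sends $f$ to the matrix $(f_{\bj,\bi}|_{T=n})$ with colours in $[n]$.

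Let $R(r,k)$ be the finite set of $k$-tuples $\bmm$ of positive integers whose values above $r$, listed in order of first appearance, are $r+1,\dotsc,r+a$ for some $a = a(\bmm) \ge 0$.  Recording which positions have equal values gives a bijection from $R(0,\ell+k)$ to the set of partition diagrams $k \to \ell$.

\begin{lem} \label{Parentries}
  \begin{enumerate}
    \item The map $f \mapsto (f_{\bj,\bi})_{\bj\bi \in R(0,\ell+k)}$ is an isomorphism of $\kk[T]$-modules $\Hom_\Par(k,\ell) \to \kk[T]^{R(0,\ell+k)}$.
    \item We have $(f \otimes g)_{\bj\bj',\bi\bi'} = f_{\bj,\bi}\, g_{\bj',\bi'}$.
    \item If $f \colon k \to \ell$, $g \colon \ell \to m$, and the colours of $\bi,\bj$ lie in $[r]$, then
    \[
      (g \circ f)_{\bj,\bi} = \sum_{\bmm \in R(r,\ell)} (T-r)_{a(\bmm)}\, g_{\bj,\bmm} f_{\bmm,\bi}.
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  We have $D_{\bj,\bi}=1$ exactly when $D$ refines the diagram corresponding to $\bj\bi$.  Thus the map in (a) is unitriangular.  Part (b) is clear.

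  For (c), we may take $f=D$ and $g=D'$ to be diagrams.  The claim is then an identity in $\Z[T]$, so it suffices to check it at each integer $T = n \ge r+\ell$.  The set $R(r,\ell)$ represents the orbits on $[n]^\ell$ of the permutations fixing $[r]$ pointwise, and the orbit of $\bmm$ has size $(n-r)_{a(\bmm)}$.  So the right side is $\sum_{\bmm \in [n]^\ell} D'_{\bj,\bmm} D_{\bmm,\bi}$.  This counts the colourings of the middle row for which each component of the stacked diagram has a single colour, and there are $n^\alpha (D' \star D)_{\bj,\bi}$ of these.
\end{proof}

\section{The Heisenberg category\label{sec:Heis}}

In $\Heis$, \emph{juxtaposition denotes the tensor product and binds more tightly than $\circ$, and the name of an object also denotes its identity morphism.}  For example, $\up d \dn$ means $1_\up \otimes d \otimes 1_\dn$.

The objects of $\Heis$ are the words in $\up$ and $\dn$, the empty word being $\one$.  The morphisms are $\kk$-linear combinations of oriented planar string diagrams, read from bottom to top, modulo isotopy and the local relations below \cite[\S2.1]{Kho14}.  (This is the category presented in \cite[\S3]{NS21a}; see \cite[Th.~1.3, Rem.~1.5(2)]{Bru18}.)  We name the crossings, cups and caps as follows:
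\begin{align*}
  \tau &= \pict{\draw[->] (0,0)--(.5,.5); \draw[->] (.5,0)--(0,.5);} \colon \up\up \to \up\up, &
  \sigma &= \pict{\draw[<-] (0,0)--(.5,.5); \draw[<-] (.5,0)--(0,.5);} \colon \dn\dn \to \dn\dn, \\
  u &= \pict{\draw[->] (0,0)--(.5,.5); \draw[<-] (.5,0)--(0,.5);} \colon \up\dn \to \dn\up, &
  v &= \pict{\draw[<-] (0,0)--(.5,.5); \draw[->] (.5,0)--(0,.5);} \colon \dn\up \to \up\dn, \\
  c &= \pict{\draw[->] (0,.1)--(0,0) arc(180:360:.25)--(.5,.1);} \colon \one \to \dn\up, &
  d &= \pict{\draw[<-] (0,-.1)--(0,0) arc(180:0:.25)--(.5,-.1);} \colon \dn\up \to \one, \\
  c' &= \pict{\draw[<-] (0,.1)--(0,0) arc(180:360:.25)--(.5,.1);} \colon \one \to \up\dn, &
  d' &= \pict{\draw[->] (0,-.1)--(0,0) arc(180:0:.25)--(.5,-.1);} \colon \up\dn \to \one.
\end{align*}
Every diagram is isotopic to one built from $\tau,c,d,c',d'$.  The relations say that $\tau$ satisfies the Coxeter relations of the symmetric groups, that
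\begin{equation} \label{split}
  v \circ u = \up\dn, \qquad c \circ d + u \circ v = \dn\up, \qquad d \circ c = \one,
\end{equation}
and that a counterclockwise curl is zero.  We use this last relation in the two forms
\begin{equation} \label{curl}
  v \circ c = 0, \qquad \dn d \circ \sigma \up \circ \dn c = 0.
\end{equation}
Isotopy allows us to straighten zigzags, and it gives
\begin{equation} \label{fork}
  \dn d' \circ u \dn = d' \dn \circ \up \sigma, \qquad
  v \dn \circ \dn c' = \up \sigma \circ c' \dn, \qquad
  \sigma \up \circ \dn c = \dn u \circ c \dn.
\end{equation}
By rotation, $\sigma$ also satisfies the Coxeter relations.  Numbering the strands of $\dn^r$ from right to left, we can therefore regard each $w \in S_r$ as an automorphism of $\dn^r$.

The \emph{partial trace} of $g \colon \dn X \to \dn Y$ is obtained by closing its leftmost strand:
\[
  \tr(g) = d' Y \circ \up g \circ c' X \colon X \to Y.
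\]
We write $\tr^a$ for the $a$-fold iterate.  The interchange law gives
\begin{equation} \label{inside}
  f \circ \tr(g) \circ h = \tr(\dn f \circ g \circ \dn h), \qquad \tr(g) f = \tr(g f).
\end{equation}

\begin{lem} \label{slide}
  For every $g \colon \dn X \to \dn Y$, we have $\dn \tr(g) = g + \tr(\sigma Y \circ \dn g \circ \sigma X)$.
\end{lem}

\begin{proof}
  In $\dn \tr(g) = \dn d' Y \circ \dn\up g \circ \dn c' X$, replace the factor $\dn\up$ next to $g$ by $c \circ d + u \circ v$.  The first summand gives $g$, after straightening two zigzags.  The second gives
  \[
    (\dn d' \circ u \dn) Y \circ \up\dn g \circ (v \dn \circ \dn c') X
    \overset{\eqref{fork}}{=} d' \dn Y \circ \up (\sigma Y \circ \dn g \circ \sigma X) \circ c' \dn X. \qedhere
  \]
\end{proof}

Let $A = \up\dn$, and let $z = d' \circ c' = \tr(\dn)$ be the clockwise bubble.  We make the morphism spaces of $\Heis$ into $\kk[T]$-modules by setting $T \cdot f = fz$.  Then composition is $\kk[T]$-bilinear, and the maps $f \mapsto Xf$ and $\tr$ are $\kk[T]$-linear.  Lemma~\ref{slide} for $g = \dn$ reads $\dn z = \dn + z \dn$.  Hence $\tr(\dn^{r+1}) = z \dn^r = (T-r) \cdot \dn^r$, and so
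\begin{equation} \label{falling}
  \tr^a(\dn^{r+a}) = (T-r)_a \cdot \dn^r.
\end{equation}
Rotating $\dn z = \dn + z \dn$ gives $z \up = \up + \up z$, and the two identities together give $zA = Az$.  Thus the tensor product is $\kk[T]$-bilinear on the full subcategory $\Peis$ with objects $A^k$, $k \in \N$.  For $t \in \kk$, imposing the relation $z=t$ on $\Peis$ therefore amounts to reducing each morphism space modulo $T-t$.  The resulting monoidal category is denoted $\Peis(t)$.

Khovanov showed that $\Heis$ acts on modules for the symmetric groups, with $\up$ acting by induction and $\dn$ by restriction \cite[\S3.3]{Kho14}.  We state this in terms of \emph{species}, that is, functors $M$ from finite sets and bijections to $\kk$-modules.  A species is the same as a sequence of $S_n$-modules $M([n])$.  Induction and restriction become
\[
  (\up M)(I) = \bigoplus_{i \in I} M(I \setminus \{i\}), \qquad (\dn M)(I) = M(I \sqcup \{*\}).
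\]
The crossing $\tau$ exchanges the two removed points, and $\sigma$ exchanges the two added points.  The morphisms $c$ and $d$ include and project onto the summand of $(\dn\up M)(I)$ indexed by $i=*$.  In the summand of $(AM)(I)$ indexed by $i$ we may rename $*$ as $i$, which gives
\begin{equation} \label{AM}
  (AM)(I) \cong \bigoplus_{i \in I} M(I) = \kk^I \otimes M(I).
\end{equation}
Then $c'$ is the diagonal map and $d'$ is the sum.  In particular, $z$ acts on $M(I)$ as $|I|$.  We let $\sE$ denote the constant species $\sE(I) = \kk$, which consists of the trivial modules.

\begin{lem} \label{character}
  For each $r \in \N$, there is a $\kk[T]$-linear map $\chi \colon \End_\Heis(\dn^r) \to \kk[T]$ with $\chi(\dn^r) = 1$.
\end{lem}

\begin{proof}
  The category $\Heis$ is given by generators and relations over $\Z$.  Its morphism spaces over $\kk$ are thus obtained from those over $\Z$ by applying $\kk \otimes_\Z -$, and we may assume $\kk = \Z$.  Any $h \in \End_\Heis(\dn^r)$ acts on $(\dn^r \sE)(I) = \Z$ by a scalar.  We claim that this scalar is $\chi(h)(|I|+r)$ for a polynomial $\chi(h) \in \Z[T]$ independent of $I$.  Such a polynomial is unique.  Since $\dn^r z$ acts as $|I|+r$, the map $\chi$ then has the required properties.

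  For a word $X$, the group $(X\sE)(I)$ has a basis consisting of \emph{labellings}.  In a labelling, the letters $\up$ receive distinct labels, and each label is either an element of $I$ or a letter $\dn$ further to the left.  The generators act on labellings as follows.
  \begin{itemize}
    \item $\tau$ exchanges two labels.
    \item $c$ inserts $\dn\up$, with the $\up$ labelled by the new $\dn$.
    \item $d$ deletes a pair $\dn\up$ labelled in that way, and gives zero on other labellings.
    \item $d'$ deletes $\up\dn$.  An $\up$ labelled by the deleted $\dn$ inherits the label of the deleted $\up$.
    \item $c'$ inserts $\up\dn$ and sums over the labels for the new $\up$ that are not in use to its left.  An $\up$ to its right having the chosen label is relabelled by the new $\dn$.
  \end{itemize}
  So if $h$ is a diagram built from these generators, its scalar counts the ways to choose a label at each occurrence of $c'$ such that every choice is allowed and no $d$ gives zero.  The rules only test labels for equality.  Hence the success of a sequence of choices depends only on its \emph{pattern}: which choices are which letters $\dn$, and which of the remaining choices are equal.  There are finitely many patterns, independently of $I$.  A pattern involving $b$ distinct elements of $I$ occurs $(|I|)_b$ times.  Therefore $\chi(h)$ is the sum of $(T-r)_b$ over the successful patterns.
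\end{proof}

\section{Existence of the embedding functor\label{sec:functor}}

For $r \ge 1$, define
\[
  p_1 = \dn^{r-1} c \dn \colon \dn^r \to \dn^r A, \qquad q_1 = \dn^{r-1} d \dn \colon \dn^r A \to \dn^r.
\]
For $i \in [r]$, choose $w \in S_r$ with $w(1)=i$ and put
\[
  p_i = wA \circ p_1 \circ w^{-1}, \qquad q_i = w \circ q_1 \circ w^{-1} A.
\]
The choice does not matter, since a permutation of the leftmost $r-1$ strands slides past $p_1$ and $q_1$.  For instance, when $r=2$,
\[
  p_1 = \pict{
    \draw[<-] (0,0)--(0,1);
    \draw[->] (.4,1) to[out=down,in=down,looseness=2] (.8,1);
    \draw[<-] (.4,0) to[out=up,in=down] (1.2,1);
  }\ , \qquad
  p_2 = \pict{
    \draw[->] (0,1) to[out=down,in=down,looseness=1.3] (.8,1);
    \draw[<-] (.4,0)--(.4,1);
    \draw[<-] (0,0) to[out=up,in=down] (1.2,1);
  }\ .
\]
We extend the definition to $p_\bi \colon \dn^r \to \dn^r A^k$ and $q_\bi \colon \dn^r A^k \to \dn^r$, for $\bi \in [r]^k$.  The empty tuple gives the identity, and for $\bi'$ of length $k'$ we set
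\begin{equation} \label{concat}
  p_{\bi\bi'} = p_\bi A^{k'} \circ p_{\bi'}, \qquad q_{\bi\bi'} = q_{\bi'} \circ q_\bi A^{k'}.
\end{equation}
By construction, for $w \in S_r$,
\begin{equation} \label{equivariant}
  p_{w(\bi)} = wA^k \circ p_\bi \circ w^{-1}, \qquad q_{w(\bi)} = w \circ q_\bi \circ w^{-1}A^k.
\end{equation}
Moreover, passing from $r$ to $r+1$ replaces $p_\bi$ and $q_\bi$ by $\dn p_\bi$ and $\dn q_\bi$.  We therefore leave $r$ to be read from the context.  By these two properties, an identity involving one colour need only be checked for $r=1$, and an identity involving two distinct colours only for the colours $1,2$ and $r=2$.

\begin{prop} \label{resolution}
  For $r,k \in \N$ and $\bi,\bj \in [r]^k$, we have
  \begin{align}
    q_\bj \circ p_\bi &= \delta_{\bi,\bj} \cdot \dn^r, \label{orth} \\
    \dn^r A^k &= \sum_{\bmm \in R(r,k)} \tr^{a(\bmm)} (p_\bmm \circ q_\bmm), \label{complete}
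  \end{align}
  where $p_\bmm$ and $q_\bmm$ are taken on $r+a(\bmm)$ strands.
\end{prop}

\begin{proof}
  We have $q_1 \circ p_1 = (d \circ c)\dn = \dn$ by \eqref{split}, and $q_2 \circ p_1 = \sigma \circ (\dn d \circ \sigma\up \circ \dn c)\dn = 0$ by \eqref{curl}.  This is \eqref{orth} for $k=1$, and the general case follows from \eqref{concat}.

  Equation \eqref{complete} is trivial for $k=0$.  For $k=1$ it reads
  \begin{equation} \label{onestep}
    \dn^r A = p_1 \circ q_1 + \dotsb + p_r \circ q_r + \tr(p_{r+1} \circ q_{r+1}).
  \end{equation}
  When $r=0$, this holds by straightening two zigzags.  To pass from $r$ to $r+1$, tensor on the left with $\dn$ and use Lemma~\ref{slide} and \eqref{equivariant}, which give
  \[
    \dn \tr(p_{r+1} \circ q_{r+1}) = p_{r+1} \circ q_{r+1} + \tr(p_{r+2} \circ q_{r+2}).
  \]
  To pass from $k$ to $k+1$, tensor \eqref{complete} on the right with $A$, and insert \eqref{onestep} for $r+a(\bmm)$ strands between $p_\bmm A$ and $q_\bmm A$.  By \eqref{inside} and \eqref{concat}, the resulting terms are those indexed by the extensions of $\bmm$ to $R(r,k+1)$.
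\end{proof}

We define the \emph{entries} of a morphism $F \colon A^k \to A^\ell$ by
\[
  F_{\bj,\bi} = q_\bj \circ \dn^r F \circ p_\bi \in \End_\Heis(\dn^r), \qquad r \in \N,\ \bi \in [r]^k,\ \bj \in [r]^\ell.
\]
They are $\kk[T]$-linear in $F$.

\begin{lem} \label{Heisentries}
  Let $F \colon A^k \to A^\ell$, and let $G$ be a morphism of $\Peis$.
  \begin{enumerate}
    \item We have $F = \sum_{\bj\bi \in R(0,\ell+k)} \tr^{a(\bj\bi)} (p_\bj \circ F_{\bj,\bi} \circ q_\bi)$.
    \item We have $(FG)_{\bj\bj',\bi\bi'} = q_{\bj'} \circ F_{\bj,\bi}G \circ p_{\bi'}$.
    \item If $G$ has source $A^\ell$, then $(G \circ F)_{\bj,\bi} = \sum_{\bmm \in R(r,\ell)} \tr^{a(\bmm)} (G_{\bj,\bmm} \circ F_{\bmm,\bi})$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Part (b) is immediate from \eqref{concat}.  For (c), insert \eqref{complete} between $\dn^r G$ and $\dn^r F$, and apply \eqref{inside}.  For (a), the same two equations give $F = \sum_{\bj \in R(0,\ell)} \tr^{a(\bj)}(p_\bj \circ q_\bj \circ \dn^{a(\bj)} F)$.  Now insert \eqref{complete} once more, at the source of $\dn^{a(\bj)} F$.
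\end{proof}

\begin{theo} \label{exist}
  There is a unique strict $\kk[T]$-linear monoidal functor $\Psi \colon \Par \to \Peis$ with $\Psi(k) = A^k$ and
  \begin{gather*}
    \Psi(\mu) = \up d \dn, \qquad \Psi(\delta) = \up c \dn, \qquad \Psi(\eta) = c', \qquad \Psi(\varepsilon) = d', \\
    \Psi(s) = x + \up (c \circ d) \dn, \qquad \text{where } x = \up u \dn \circ \tau\sigma \circ \up v \dn.
  \end{gather*}
  For every $f \colon k \to \ell$, it satisfies $\Psi(f)_{\bj,\bi} = f_{\bj,\bi} \cdot \dn^r$, and hence
  \begin{equation} \label{formula}
    \Psi(f) = \sum_{\bj\bi \in R(0,\ell+k)} f_{\bj,\bi} \cdot \tr^{a(\bj\bi)} (p_\bj \circ q_\bi).
  \end{equation}
  Setting $T=t$ gives a strict $\kk$-linear monoidal functor $\Psi_t \colon \Par(t) \to \Peis(t)$ for each $t \in \kk$.
\end{theo}

\begin{proof}
  Say that $F \colon A^k \to A^\ell$ \emph{realizes} $f \colon k \to \ell$ if $F_{\bj,\bi} = f_{\bj,\bi} \cdot \dn^r$ for all $r,\bi,\bj$.  By Lemma~\ref{Heisentries}(a), at most one $F$ realizes a given $f$.  Realization respects linear combinations, and it respects identities by \eqref{orth}.  It respects tensor products by part (b) of Lemmas~\ref{Parentries} and~\ref{Heisentries}, since $zA=Az$.  It respects composition by part (c) of the same lemmas and \eqref{falling}.  So it is enough to show that the five morphisms in the statement realize the five generators.  Every $f$ then has a unique realization $\Psi(f)$, and all the claims follow.

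  For $r=1$, we have $p_1 = c\dn$, $q_1 = d\dn$, $p_{(1,1)} = cc\dn$ and $q_{(1,1)} = dd\dn$.  Thus
  \[
    \dn d' \circ p_1 = \dn = q_1 \circ \dn c', \qquad
    \dn \up c \dn \circ p_1 = p_{(1,1)}, \qquad
    q_1 \circ \dn \up d \dn = q_{(1,1)}.
  \]
  The corresponding identities follow for every colour.  With \eqref{orth}, they show that $d'$, $c'$, $\up c\dn$ and $\up d\dn$ realize $\varepsilon$, $\eta$, $\delta$ and $\mu$.  In particular, $\up (c \circ d) \dn$ realizes $\delta \circ \mu$.

  It remains to show that $x$ realizes $s - \delta \circ \mu$.  By \eqref{orth}, this follows from
  \[
    \dn x \circ p_{(1,1)} = 0 \quad (r=1), \qquad \dn\dn x \circ p_{(1,2)} = p_{(2,1)} \quad (r=2).
  \]
  The first equation holds because $v \circ c = 0$.  For the second, let $c_2 = \dn c \up \circ c$ be the nested pair of cups.  The last equation of \eqref{fork} gives $p_2 = \dn u \dn \circ c\sigma$, and so
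  \[
    p_{(1,2)} = \dn\dn\up u \dn \circ c_2 \sigma.
  \]
  When we apply $x$, its crossing $v$ cancels this $u$ by \eqref{split}, and its crossing $\tau$ slides around the cups: $\dn\dn\tau \circ c_2 = \sigma\up\up \circ c_2$.  Therefore
  \[
    \dn\dn x \circ p_{(1,2)}
    = \dn\dn\up u \dn \circ (\sigma\up\up \circ c_2)(\sigma \circ \sigma)
    = \sigma A^2 \circ p_{(1,2)} \circ \sigma
    \overset{\eqref{equivariant}}{=} p_{(2,1)}. \qedhere
  \]
\end{proof}

The values on generators show that $\Psi_t$ is the functor of \cite[Th.~4.1]{NS21a}.

\section{Actions and faithfulness\label{sec:faithful}}

\begin{theo} \label{faithful}
  The functor $\Psi$ is faithful, and so is $\Psi_t$ for every $t \in \kk$.  Hence so are the induced monoidal functors $\Rep(S_T) \to \Kar(\Heis)$ and $\Rep(S_t) \to \Kar(\Peis(t))$.
\end{theo}

\begin{proof}
  With $\chi$ as in Lemma~\ref{character}, we have
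  \[
    \chi \big( \Psi(f)_{\bj,\bi} \big) = \chi(f_{\bj,\bi} \cdot \dn^r) = f_{\bj,\bi}.
  \]
  By Lemma~\ref{Parentries}(a), it follows that $\Psi$ has a $\kk[T]$-linear left inverse on each morphism space.  So $\Psi$ is injective on morphisms, and it remains so modulo $T-t$.  Faithfulness passes to direct sums and summands.
\end{proof}

For $n \in \N$, the bubble $z$ acts on $\sE([n])$ as $n$.  So $X \mapsto (X\sE)([n])$ defines a functor $\Omega_n$ from $\Peis(n)$ to $S_n$-modules.

\begin{theo} \label{action}
  There is an isomorphism of functors $\Omega_n \circ \Psi_n \cong \Phi_n$.
\end{theo}

\begin{proof}
  Iterating \eqref{AM} identifies the $S_n$-module $\Omega_n(A^k)$ with $(\kk^n)^{\otimes k}$.  For any species $M$, identify $(\dn^n M)(\varnothing)$ with $M([n])$ by giving the name $i$ to the point added by strand $i$.  The descriptions of $c$, $d$ and $\sigma$ show that $p_i$ and $q_i$ act as the inclusion of, and the projection onto, the $i$-th summand of $\kk^n \otimes M([n])$.  Hence the $(\bj,\bi)$ matrix entry of $\Omega_n(F)$ is the scalar by which $F_{\bj,\bi}$ acts on $(\dn^n \sE)(\varnothing) = \kk$.  For $F = \Psi(f)$, this scalar is $f_{\bj,\bi}|_{T=n}$.
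\end{proof}

\section{Grothendieck rings\label{sec:Groth}}

Now let $\kk$ be a field of characteristic zero, and let $K_0$ denote the split Grothendieck ring.  For a Young diagram $\lambda$, let $e_\lambda \in \kk S_{|\lambda|}$ be the idempotent Young symmetrizer, and let $s_\lambda$ be the Schur function in the ring $\Sym$ of symmetric functions over $\Z$.  By \cite[Th.~1.1]{BSW23}, $K_0(\Kar(\Heis))$ is an integral form of the Heisenberg algebra, with $\Z$-basis
\[
  s_\rho^+ s_\nu^- = \big[ (\up^{|\rho|} \dn^{|\nu|},\, e_\rho \otimes e_\nu) \big]
\]
indexed by pairs of Young diagrams.  We use only the linear independence of these classes.  The \emph{Kronecker coproduct}, regarded as an additive map $\Sym \to K_0(\Kar(\Heis))$, is
\[
  \KDelt(s_\lambda) = \sum_{\rho,\nu} g_{\lambda\rho\nu}\, s_\rho^+ s_\nu^-.
\]
Here $k = |\lambda|$, and $g_{\lambda\rho\nu}$ is the multiplicity of the simple module indexed by $(\rho,\nu)$ in the module induced from $\kk S_k e_\lambda$ along the diagonal $S_k \to S_k \times S_k$.  Since $g_{\lambda,(k),\nu} = \delta_{\lambda,\nu}$, the map $\KDelt$ is injective.

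Put $\bk = (1,\dotsc,k)$.  By Lemma~\ref{Parentries}(a), for each $w \in S_k$ there is a unique $b_w \in \End_\Par(k)$ whose entry at $\bj\bi \in R(0,2k)$ is $1$ if $\bj = \bk$ and $\bi = w(\bk)$, and is $0$ otherwise.  By unitriangularity, $b_w$ is the permutation diagram of $w$ plus a combination of diagrams with fewer than $k$ blocks.

\begin{lem} \label{objects}
  The map $w \mapsto b_w$ extends to a nonunital algebra homomorphism $b \colon \kk S_k \to \End_\Par(k)$.  For $|\lambda| = k$, the object $X_\lambda = (k, b(e_\lambda))$ satisfies $[\Psi(X_\lambda)] = \KDelt(s_\lambda)$.
\end{lem}

\begin{proof}
  Let $c'_k$ and $d'_k$ consist of $k$ nested copies of $c'$ and of $d'$, respectively, and set
  \[
    P_k = d'_k A^k \circ \up^k p_\bk \colon \up^k\dn^k \to A^k, \qquad
    Q_k = \up^k q_\bk \circ c'_k A^k \colon A^k \to \up^k\dn^k.
  \]
  By \eqref{concat}, we have $P_k = P_{k-1}A \circ \up^{k-1} (d' \dn^{k-1} A \circ \up p_k)$.  After straightening the upward strand, the morphism in parentheses is a permutation of the downward strands followed by $k-1$ crossings $u$.  Thus $P_k$ is a composite of crossings $\sigma$ and $u$.  In the same way, $Q_k$ is the reversed composite, with $v$ in place of $u$.  Hence $Q_k \circ P_k$ is the identity.

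  Write $\tilde w$ for $w$ acting on $\up^k$, with the strands numbered from left to right.  Using \eqref{formula} and \eqref{equivariant}, and then sliding $w^{-1}$ around the cups, we get
  \[
    \Psi(b_w) = \tr^k (p_\bk \circ w \circ q_\bk \circ w^{-1} A^k) = P_k \circ (\tilde w \otimes w) \circ Q_k.
  \]
  Since $\Psi$ is faithful, $b$ is multiplicative.  Moreover, $\Psi(X_\lambda)$ is isomorphic to the summand of $\up^k\dn^k$ cut out by the diagonal image of $e_\lambda$ in $\kk[S_k \times S_k]$.  This idempotent generates the induced module above.  It is therefore a sum of orthogonal primitive idempotents, of which $g_{\lambda\rho\nu}$ are conjugate to $e_\rho \otimes e_\nu$.  Reversing the numbering of the upward strands is an inner automorphism of $S_k$, so it does not change the class.
\end{proof}

\begin{theo} \label{groth}
  The ring homomorphism $[\Psi] \colon K_0(\Rep(S_T)) \to K_0(\Kar(\Heis))$ is injective, and its image is $\KDelt(\Sym)$.
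\end{theo}

\begin{proof}
  The classes $[X_\lambda]$ map to the linearly independent elements $\KDelt(s_\lambda)$, so it suffices to show that they span $K_0(\Rep(S_T))$.  The argument is a variant of that for \cite[Th.~2.2]{BSW23}.  Let $\cC_k$ be the full subcategory of summands of direct sums of the objects $0,\dotsc,k$, and let $\cC_{-1} = 0$.  We show by induction on $k$ that the class of each $Y \in \cC_k$ lies in the span.

  Consider the quotient of $\cC_k$ by the morphisms that factor through $\cC_{k-1}$.  The endomorphisms of $k$ that factor in this way are spanned by the diagrams that are not permutations.  So in the quotient, $k$ has endomorphism ring $\kk[T] S_k$, and $b_w$ becomes $w$.  It follows that $\Hom(k,-)$ embeds the quotient fully faithfully in the finitely generated projective $\kk[T] S_k$-modules.  This ring is a product of matrix rings over the principal ideal domain $\kk[T]$.  Hence $Y$ is isomorphic, in the quotient, to a direct sum $Z$ of objects $X_\lambda$ with $|\lambda|=k$.

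  Lift the isomorphism and its inverse to $f \colon Z \to Y$ and $g \colon Y \to Z$.  Then $1_Z = g \circ f + g' \circ f'$ for some $W \in \cC_{k-1}$, $f' \colon Z \to W$ and $g' \colon W \to Z$.  So $(f,f') \colon Z \to Y \oplus W$ is a split monomorphism, and $Y \oplus W \cong Z \oplus W'$ for some $W' \in \cC_k$.  As $(f,f')$ is invertible in the quotient, $W'$ vanishes there, which means that $W' \in \cC_{k-1}$.  Thus $[Y] = [Z] + [W'] - [W]$ lies in the span.
\end{proof}

\end{document}
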